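\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\title[Interior spikes and densest packings]{Interior spikes of the Lin--Ni--Takagi problem:\\ densest packings, homogenization and hexagonal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions with many interior spikes of the Neumann problem for $\eps^2\Delta u-u+u^p=0$. Ao, Wei and Zeng constructed solutions with up to $\delta\eps^{-n}$ spikes, and asked whether the spikes approach a sphere packing and whether the energy homogenizes. We construct solutions whose spikes form an optimal packing of the domain up to a logarithmic correction, uniformly in their number. This shows that the sharp constant in the maximum number of well separated spikes is the sphere packing density, and gives homogenization in the dilute limit in every dimension. In the plane we also treat any fixed small density. We prove that the solutions then converge, near almost all spikes, to the doubly periodic hexagonal solution, and that their energy converges to a multiple of Lebesgue measure.
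\end{abstract}

\maketitle

\section{Introduction}

Sharp peaks of concentration are among the most familiar patterns produced by reaction and diffusion. They appear in the Keller--Segel model of chemotaxis and in the Gierer--Meinhardt model of morphogenesis. As explained by Lin, Ni and Takagi \cite{LNT}, the study of stationary states of both models leads to the problem
\begin{equation}\label{eq main}
\begin{cases}
\eps^2\Delta u-u+u^p=0,\quad u>0 &\text{in }\Omega,\\
\partial_\nu u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here
\begin{itemize}
\item $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain;
\item $p>1$, and $p<(n+2)/(n-2)$ if $n\geq3$;
\item $\eps>0$ is the diffusion length, which is small.
\end{itemize}
An interior spike at $P$ has the profile $w((x-P)/\eps)$, where $w$ is the positive radial decaying solution of $\Delta w-w+w^p=0$ in $\R^n$. We want to know how many spikes $\Omega$ can hold, and how they are arranged.

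Following the work of Ni and Takagi \cite{NT} on boundary spikes, Gui and Wei \cite{GW} constructed solutions with any fixed number $k$ of interior spikes; see also \cite{BF,DY}. As $\eps\to0$, their spikes tend to the centers of an optimal packing of $k$ equal balls in $\Omega$. Lin, Ni and Wei \cite{LNW} allowed $k$ to be of order $(\eps|\log\eps|)^{-n}$. Ao, Wei and Zeng \cite{AWZ} reached the optimal order $k\le\delta\eps^{-n}$, with a small constant $\delta$. They also raised the problem of the homogenization of the measure $|\nabla u|^2dx$, expecting that after normalization it approaches Lebesgue measure, and that the spikes approach the positions of a sphere packing. Their induction on $k$ needs free room for one more spike at each step, and so it does not reach the densest packings.

We now describe our results. Let $r_k$ be the largest $r$ such that $\Omega$ contains $k$ disjoint open balls of radius $r$, and let $\Delta_n$ be the maximal density of a sphere packing of $\R^n$. The first result has no restriction on $k$ other than the obvious one, that there be room for $k$ spikes.

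\begin{theorem*}[see Theorem \ref{thm packing} and Corollaries \ref{cor number} and \ref{cor homog}]
There is $R_0=R_0(\Omega,p)$ with the following property. Whenever $r_k\geq R_0\eps$, problem \eqref{eq main} has a solution with exactly $k$ interior spikes, located at the centers of disjoint balls in $\Omega$ of radius
\[
r_k-\frac{3n}{2}\,\eps\log\frac{2r_k}{\eps}.
\]
Consequently, if $R\to\infty$ and $\eps R\to0$, the maximum number of spikes surrounded by disjoint balls of radius $\eps R$ in $\Omega$ is
\[
(\Delta_n+o(1))\,\frac{|\Omega|}{|B_{\eps R}|}.
\]
If $k\to\infty$ and $k\eps^n\to0$, the normalized measures $|\nabla u|^2dx$ converge to normalized Lebesgue measure.
\end{theorem*}

The constant $\Delta_n$ is known for $n=2,3,8,24$ \cite{FT,Hales,Viaz,CKMRV}. If instead $k\eps^n$ has a positive limit, the spikes keep interacting as $\eps\to0$, and homogenization becomes a crystallization problem. We solve it in the plane.

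\begin{theorem*}[see Theorem \ref{thm crystal}]
Let $n=2$ and $k\eps^2\to\theta|\Omega|$, with $\theta>0$ fixed and small. Near all but $o(k)$ of their spikes, the solutions above converge, after rescaling and rotation, to a solution $U$ in $\R^2$ that is periodic with respect to the triangular lattice of density $\theta$. Moreover, $\eps^2|\nabla u|^2$ converges weakly to a constant, the mean value of $|\nabla U|^2$.
\end{theorem*}

Thus hexagonal spot patterns occur in every smooth planar domain. For $n\ge3$ and fixed $\theta$ we obtain homogenization only up to an error $O(\log|\log\theta|/|\log\theta|)$, and the exact limit remains open. All our counts concern well separated spikes, not the local maxima of arbitrary solutions.

The reduction that is uniform in $k$, and the idea of estimating the energy of one spike at a time, come from \cite{AWZ}, which builds on \cite{CPS}. We prove the versions that we need. The new ingredient in the first theorem is an exchange argument, which replaces the induction on $k$. For the second theorem we follow the general scheme of Theil \cite{Theil} for pair potentials, which consists in counting defects and using rigidity away from them. The additional difficulty is that the reduced energy contains interactions between arbitrarily many spikes, and these do not vanish in the limit.

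\subsection*{Structure of the paper}
Section \ref{sec red} reduces \eqref{eq main} to a problem for the positions of the spikes. Section \ref{sec one} computes the energy of one additional spike. The packing theorem and its consequences are proved in Section \ref{sec max}, and the planar case is treated in Section \ref{sec plane}.

\section{Basic properties of the reduced problem}\label{sec red}

In this section we associate an approximate solution with each set of well separated points. We rescale and work in $D=\Omega/\eps$, and we also allow $D=\R^n$. The constants $C,c>0$ depend only on $\Omega$ and $p$, and never on the number of spikes. We write
\[
f(t)=t_+^p,\qquad F(t)=\frac{t_+^{p+1}}{p+1},\qquad E(u)=\int_D\frac{|\nabla u|^2+u^2}{2}-F(u),\qquad\sigma=\min\{1,p-1\}.
\]
We denote by $G$ the inverse of $-\Delta+1$ in $D$ with Neumann conditions, and by $E_0$ the energy of $w$ in $\R^n$.

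We use the following classical facts \cite{GNN,Kwong,NT}. The function $w$ is radially decreasing, with $w'<0$ away from the origin and $w''(0)<0$. For some $A>0$,
\begin{equation}\label{eq w}
w(r)=(A+o(1))\,r^{-\frac{n-1}{2}}e^{-r},\qquad w'(r)/w(r)\to-1\qquad\text{as }r\to\infty.
\end{equation}
The bounded solutions of $-\Delta\varphi+\varphi=f'(w)\varphi$ in $\R^n$ are the linear combinations of the derivatives of $w$.

Let $Z$ be $\nabla w$ multiplied by a nonzero, nonnegative radial function in $C_c^\infty(B_1)$. Then $\int Zw=0$, and $\int Z\otimes\nabla w$ is a positive multiple of the identity. For a finite set $X=\{x_i\}\subset D$ we put $w_i=w(\cdot-x_i)$, $Z_i=Z(\cdot-x_i)$ and
\[
r(z)=\dist(z,X),\qquad s(X)=\min\Big\{\min_{i\ne j}|x_i-x_j|,\ 2\min_i\dist(x_i,\partial D)\Big\}.
\]
Throughout, $s(X)\ge\rho\ge\rho_0$, where $\rho_0$ is a large constant. When $D=\Omega/\eps$ we have $\eps\rho\le\operatorname{diam}\Omega$, so $\eps$ is automatically small.

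There is $c_\Omega>0$ such that
\begin{equation}\label{eq geom}
|x_i-y|+|x_j-y|\geq(1+c_\Omega)\rho\qquad\text{for }i\neq j,\ y\in\partial D.
\end{equation}
Indeed, $D$ has an exterior ball of radius $c\rho$ at $y$, and $x_i,x_j$ are at distance at least $\rho/2$ from it. If \eqref{eq geom} failed, both points would be within $(\frac12+c_\Omega)\rho$ of $y$, hence within $C\sqrt{c_\Omega}\,\rho$ of $y-\frac\rho2\nu(y)$. For small $c_\Omega$ this contradicts $|x_i-x_j|\ge\rho$. We fix
\[
\xi=\frac13\min\Big\{\frac\sigma2,c_\Omega,\frac1{10}\Big\},\qquad\gamma=\frac{1+2\xi}{1+3\xi},\qquad\delta=e^{-\gamma(1+\sigma)\rho/2}.
\]
Note that $\frac23<\gamma<1$, $p\gamma>1$, $e^{-\gamma\rho}\le\delta$ and $\delta^2\le e^{-(1+2\xi)\rho}$.

\begin{lemma}\label{lem G}
Let $\gamma'<1$, and let $\omega>0$ be a function on $\R^n$ whose logarithm is $\gamma'$-Lipschitz. If $\eps\le\eps(\gamma')$ and $|g|\le\omega$ in $D$, then $|Gg|+|\nabla Gg|\le C(\gamma')\,\omega$ in $D$.
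\end{lemma}

\begin{proof}
For $D=\R^n$ this follows from the decay of the kernel. Otherwise, mollify $\log\omega$ at a large fixed scale $T$. The resulting function $\psi$ satisfies $|\psi-\log\omega|\le T$, $|\nabla\psi|\le\gamma'$ and $|\nabla^2\psi|\le C/T$. Choose $\zeta$ with $\zeta'(0)=0$, $0\le\zeta'\le1$, $|\zeta''|\le C/T$ and $\zeta(t)=t$ for $t\geq T$. Define $\Pi(y-t\nu(y))=y-\zeta(t)\nu(y)$ for $y\in\partial D$ and $0\le t\le T$, and let $\Pi$ be the identity elsewhere.

If $\eps T^2\le1$, then $|D\Pi|\le1+C/T$ and $|D^2\Pi|\le C/T$. Hence $\tilde\omega=e^{\psi\circ\Pi}$ is comparable to $\omega$, has zero normal derivative, and satisfies $-\Delta\tilde\omega+\tilde\omega\ge(1-\gamma'^2-C/T)\tilde\omega$. The maximum principle bounds $Gg$, and local elliptic estimates bound its gradient.
\end{proof}

Let $\bar w_i=G(w_i^p)=w_i+h_i$ and $W=\sum_i\bar w_i$. Let $\chi$ be a cutoff that vanishes near $\partial D$ and equals $1$ at distance at least $2$ from it. Then
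\begin{equation}\label{eq h}
h_i=(\chi-1)w_i+G\big[w_i^p-(-\Delta+1)(\chi w_i)\big],
\end{equation}
where the bracket is $O(w_i)$ and is supported within distance $2$ of $\partial D$. Fix $\gamma'\in(\gamma,1)$. With $t=|z-x_i|$, Lemma \ref{lem G} gives
\begin{equation}\label{eq hbound}
|h_i(z)|+|\nabla h_i(z)|\le Ce^{-\gamma'\lambda_i(z)},\qquad \lambda_i(z):=\min_{y\in\partial D}\big(|x_i-y|+|y-z|\big)\ge\max\{t,\rho-t\}.
\end{equation}
By separation, $\sum_{|z-x_j|\ge T}e^{-\gamma'|z-x_j|}\le Ce^{-\gamma T}$ for every $T\geq0$. So, if $x_i$ is a point of $X$ nearest to $z$, then at $z$ we have
\begin{equation}\label{eq W}
0<W\le Ce^{-\gamma r},\qquad|W-w_i|+|\nabla(W-w_i)|+\sum_{j\ne i}w_j\le Ce^{-\gamma\max\{r,\rho-r\}}.
\end{equation}
It follows that $S=f(W)-\sum_jw_j^p$ satisfies
\begin{equation}\label{eq S}
|S|\le Ce^{-\gamma\sigma r-\gamma\max\{r,\rho-r\}}\le C\min\{\delta,e^{-\gamma r}\}.
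\end{equation}

\begin{lemma}\label{lem lin}
There is $\eta_0>0$ with the following property. Let $\|q-f'(W)\|_\infty\le\eta_0$, and let $\log\omega$ be $\gamma$-Lipschitz. Suppose that $\varphi$ is bounded, $c_i\in\R^n$, and
\[
\varphi=G\Big[q\varphi+g+\sum_ic_i\cdot Z_i\Big],\qquad|g|\le\omega,\qquad\Big|\int Z_i\varphi\Big|\le\omega(x_i).
\]
Then $|\varphi|+|\nabla\varphi|\le C\omega$ and $|c_i|\le C\omega(x_i)$. Moreover, for each bounded $g$ and each choice of the values $\int Z_i\varphi$, there is exactly one solution $(\varphi,c)$.
\end{lemma}

\begin{proof}
By perturbation we may take $q=f'(W)$. Adding to $\omega$ a positive constant, which we send to zero at the end, we may assume that
\[
N=\|\varphi/\omega\|_\infty+\max_i|c_i|/\omega(x_i)
\]
is finite. By Lemma \ref{lem G} it suffices to bound $N$.

Suppose that $N\to\infty$ along a sequence with $\rho\to\infty$. We have $q\le Ce^{-\gamma\sigma r}$. Hence Lemma \ref{lem G} gives a fixed $T$ and indices $i$ such that
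\[
\sup_{B_T(x_i)}|\varphi|/\omega+|c_i|/\omega(x_i)\ge cN.
\]
Translate $x_i$ to the origin and divide by $N\omega(x_i)$. A subsequence converges to a nonzero pair $(\varphi,c_*)$ with
\[
-\Delta\varphi+\varphi=f'(w)\varphi+c_*\cdot Z\ \text{ in }\R^n,\qquad|\varphi|\le e^{\gamma|z|},\qquad\int Z\varphi=0.
\]
Since $\gamma<1$, we have $\varphi=G[f'(w)\varphi+c_*\cdot Z]$. Iterating this identity shows that $\varphi$ is bounded. Testing with $\nabla w$ gives $c_*=0$, and then nondegeneracy gives $\varphi=0$, a contradiction. Existence follows from the Fredholm alternative, because $\varphi\mapsto G(f'(W)\varphi)$ is compact.
\end{proof}

\begin{proposition}\label{prop red}
There is $\eta>0$ such that the problem
\begin{equation}\label{eq red}
u=G\Big[f(u)+\sum_ic_i\cdot Z_i\Big],\qquad\int Z_iu=0\ \text{ for all }i,\qquad\|u-W\|_\infty\le\eta
\end{equation}
has a unique solution $(u_X,c)$. The function $u_X$ is positive, and
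\begin{equation}\label{eq phi}
|u_X-W|+|\nabla(u_X-W)|\le C\min\{\delta,e^{-\gamma r}\},\qquad|c_i|\le C\delta.
\end{equation}
For $D=\Omega/\eps$, the interaction energy
\[
\cV(X)=E_0\,\#X-E(u_X)
\]
is a $C^1$ function of the points. If $X$ is a critical point of $\cV$, then $u_X(\cdot/\eps)$ solves \eqref{eq main}. In that case $u_X$ has exactly one local maximum point in each ball $B_{1/4}(x_i)$, and no others.
\end{proposition}

\begin{proof}
For $\varphi=u-W$, the problem has the form in Lemma \ref{lem lin} with $q=f'(W)$,
\[
g=S+f(W+\varphi)-f(W)-f'(W)\varphi,\qquad\int Z_i\varphi=-\int Z_iW=O(\delta).
\]
On the ball $\|\varphi\|_\infty\le\eta$, the map $\varphi\mapsto g$ has Lipschitz constant $C\eta^\sigma$. The contraction principle gives existence, uniqueness and $\|\varphi\|_\infty\le C\delta$. Applying Lemma \ref{lem lin} again, with $g=S$ and with $q$ a difference quotient of $f$, gives \eqref{eq phi}. The bracket in \eqref{eq red} is at least $c\sum_i1_{B_1(x_i)}$, so $u_X>0$.

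The implicit function theorem gives the $C^1$ dependence. Differentiating the constraints, we find
\[
\frac{\partial E(u_X)}{\partial x_{j,l}}=\sum_ic_i\cdot\int Z_i\frac{\partial u_X}{\partial x_{j,l}}=c_j\cdot\int u_X\,\partial_lZ_j.
\]
The matrix on the right is close to the invertible matrix $\int w\nabla Z$. Thus all the $c_j$ vanish at a critical point.

Fix $T$ with $w(T)=1/2$. By elliptic estimates, $u_X$ is $C^2$-close to $w_i$ in $B_T(x_i)$, so it has exactly one local maximum there, near $x_i$. Outside these balls $u_X<1$, so $\Delta u_X>0$. The maximum principle and Hopf's lemma exclude further local maxima.
\end{proof}

We set $u_\emptyset=0$ and $\cV(\emptyset)=0$. Testing \eqref{eq red} with $u_X$ gives
\begin{equation}\label{eq energy}
E(u_X)=\frac{p-1}{2(p+1)}\int_Du_X^{p+1}.
\end{equation}

\section{The energy of one additional spike}\label{sec one}

An expansion of $\cV(X)$ has an error proportional to the number of spikes, and this error hides the contribution of any one of them. We therefore expand the difference
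\[
\mu(x_0|X)=\cV(X\cup\{x_0\})-\cV(X).
\]
The main terms are given by
\[
V(|y|)=\int_{\R^n}w^p(z)\,w(z-y)\,dz,\qquad V_\partial(x_0)=\frac12\|h_0\|^2_{H^1(D)}+\frac12\|w_0\|^2_{H^1(\R^n\setminus D)}.
\]
By \eqref{eq w} and dominated convergence, there is $A'>0$ such that, as $d\to\infty$,
\begin{equation}\label{eq V}
V(d)=(A'+o(1))\,d^{-\frac{n-1}2}e^{-d},\qquad V'(d)/V(d)\to-1,\qquad V''(d)/V(d)\to1.
\end{equation}
For $d=\dist(x_0,\partial D)$ we also have
\begin{equation}\label{eq Vb}
c\,d^{1-n}e^{-2d}\le V_\partial(x_0)\le Ce^{-2d}.
\end{equation}
The lower bound holds because $B_{d+2}(x_0)\setminus D$ contains a unit ball. The upper bound follows from \eqref{eq h} and the energy estimate for $G$.

\begin{proposition}\label{prop one}
If $x_0\notin X$ and $s(X\cup\{x_0\})\ge\rho$, then
\[
\mu(x_0|X)=\sum_{x\in X}V(|x-x_0|)+V_\partial(x_0)+O(e^{-(1+\xi)\rho}).
\]
Moreover, $|u_{X\cup\{x_0\}}(z)-u_X(z)|\le Ce^{-\gamma|z-x_0|}$.
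\end{proposition}

\begin{proof}
Write $u=u_X$, $u'=u_{X\cup\{x_0\}}$, $v=u+\bar w_0$, $t=|z-x_0|$ and $r=\dist(z,X)$. Then $r+t\ge\rho$. The index $i$ refers to points of $X$.

\smallskip
\noindent\textbf{Step 1)} We compare $u'$ with $v$. The function $\psi=u'-v$ solves a problem as in Lemma \ref{lem lin} for the set $X\cup\{x_0\}$, with $q$ a difference quotient of $f$ and $g=f(v)-f(u)-w_0^p$. We have $|g|\le Ce^{-\gamma t}$, and also
\[
|g|\le C(u\bar w_0)^{(1+\sigma)/2}+Ce^{-\gamma\sigma t}|h_0|\le C\delta.
\]
Furthermore,
\[
\int Z_i\psi=-\int Z_i\bar w_0=O(e^{-\gamma|x_i-x_0|}),\qquad\int Z_0\psi=-\int Z_0(u+h_0)=O(\delta).
\]
Hence $|\psi|+|\nabla\psi|\le C\min\{\delta,e^{-\gamma t}\}$, which proves the last assertion. By \eqref{eq red} and \eqref{eq phi}, $|E'(u')\psi|\le C\delta^2$. Therefore
\[
|E(u')-E(v)|\le C\delta^2+C\|\psi\|_{H^1}^2\le C\rho^n\delta^2\le Ce^{-(1+\xi)\rho}.
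\]

\smallskip
\noindent\textbf{Step 2)} We list the error terms. Call a function negligible if it is bounded by
\[
C\exp\big(-\gamma\max\{(1+3\xi)\rho,\,t\}\big).
\]
The integral of such a function is $O(e^{-(1+\xi)\rho})$. Each of the following functions is $O(e^{-\gamma t})$, and the stated bound shows that it is negligible.
\begin{itemize}
\item The function $(u\bar w_0)^{1+\sigma/2}$, because $r+t\ge\rho$.
\item The functions $|\bar w_0^p-w_0^p|\,u$ and $e^{-\gamma\sigma t}h_0^2$, by \eqref{eq hbound} and the inequality
\[
\sigma t+\max\{t,\rho-t\}+(\rho-t)_+\ge(1+\sigma/2)\rho.
\]
\item The function $S\bar w_0$, by \eqref{eq S} and the same inequality with $r$ in place of $t$.
\item The function $(f(u)-f(W))\bar w_0$, which by \eqref{eq phi} is $O(\delta^\sigma e^{-\gamma(r+t)})$.
\item The function $h_0\sum_iw_i^p$, because $r+\lambda_0\ge(1+c_\Omega)\rho$ by \eqref{eq geom}.
\item The functions $w_0^{p+1}$ and $w_0\sum_iw_i^p$ outside $D$, where $r,t\ge\rho/2$.
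\end{itemize}

\smallskip
\noindent\textbf{Step 3)} For bounded $\alpha,\beta\geq0$ we have
\[
|F(\alpha+\beta)-F(\alpha)-F(\beta)-f(\alpha)\beta-\alpha f(\beta)|\le C(\alpha\beta)^{1+\sigma/2}.
\]
The $H^1(D)$ product of $u$ and $\bar w_0$ is $\int_Dw_0^pu$. Let $\simeq$ denote equality up to $O(e^{-(1+\xi)\rho})$. By Step 2,
\[
E(v)-E(u)-E(\bar w_0)\simeq-\int_Df(u)\bar w_0\simeq-\sum_iV(|x_i-x_0|).
\]
Similarly, expanding $F(w_0+h_0)$,
\[
E(\bar w_0)=\int_D\frac12w_0^p\bar w_0-F(\bar w_0)\simeq E_0-\frac12\int_Dw_0^ph_0.
\]
Finally, test the equation for $\bar w_0$ with $h_0$ and with $w_0$, and use $\|w\|^2_{H^1(\R^n)}=\int w^{p+1}$. This gives
\[
\int_Dw_0^ph_0=2V_\partial(x_0)-\int_{\R^n\setminus D}w_0^{p+1}\simeq2V_\partial(x_0).
\]
Together with Step 1, these relations prove the proposition.
\end{proof}

\section{Optimal packings and the maximum number of spikes}\label{sec max}

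We now minimize $\cV$ among configurations that are nearly optimal packings. The point is to show that a minimizer does not touch the constraint. Put
\[
\rho_k=\frac{2r_k}{\eps}=\max_{\#X=k}s(X),\qquad\rho=\rho_k-3n\log\rho_k.
\]

\begin{theorem}\label{thm packing}
There is $R_0=R_0(\Omega,p)$ such that the following holds if $r_k\ge R_0\eps$. Every minimizer $X$ of $\cV$ on $\{\#X=k,\ s(X)\ge\rho\}$ satisfies $s(X)>\rho$. Hence $u_\eps=u_X(\cdot/\eps)$ is a solution of \eqref{eq main} with exactly $k$ local maximum points, and
\[
\Big\|u_\eps-\sum_{i=1}^kw\Big(\frac{\cdot-P_i}{\eps}\Big)\Big\|_{L^\infty(\Omega)}\le Ce^{-\gamma\rho/2},\qquad P_i=\eps x_i.
\]
\end{theorem}

We need one elementary fact on packings. Let $\varkappa=\Delta_n/|B_{1/2}|$, and let $N(L)$ be the largest number of points with mutual distances at least $1$ in a closed cube of side $L$. Then
\begin{equation}\label{eq cube}
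\varkappa L^n\le N(L)\le\varkappa(L+1)^n.
\end{equation}
The first inequality follows by averaging over translates of a densest packing, and the second by periodic repetition.

\begin{proof}[Proof of Theorem \ref{thm packing}]
A minimizer $X$ exists by compactness. Suppose that $s(X)=\rho$. Then some $x_0\in X$ is at distance $\rho$ from another point, or at distance $\rho/2$ from $\partial D$. Since $V$ and $V_\partial$ are nonnegative, Proposition \ref{prop one}, \eqref{eq V} and \eqref{eq Vb} show that removing $x_0$ lowers $\cV$ by at least
\begin{equation}\label{eq gain}
c\rho^{1-n}e^{-\rho}\ge c\rho_k^{2n+1}e^{-\rho_k}.
\end{equation}

\begin{claim}
There is a set of at most $C\rho_k^{2n}$ points of $X$, containing $x_0$, that can be replaced by equally many new points with the following property. Each new point is at distance at least $\rho_k-1$ from all other points of the new configuration, and at least $\rho_k/2$ from $\partial D$.
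\end{claim}

The claim leads to a contradiction. We first remove the old points one at a time, starting with $x_0$, and then insert the new ones. All intermediate configurations have separation at least $\rho$. By Proposition \ref{prop one}, each step after the first increases $\cV$ by at most
\[
Ce^{-\rho_k}+Ce^{-(1+\xi)\rho}\le Ce^{-\rho_k}.
\]
The total increase is at most $C\rho_k^{2n}e^{-\rho_k}$. For large $R_0$ this is smaller than \eqref{eq gain}, against minimality.

To prove the claim, let $C_1$ be a large constant. If $k\le C_1\rho_k^{2n}$, we replace all of $X$ by an optimal packing. So assume $k>C_1\rho_k^{2n}$. Comparing volumes gives $\eps\rho_k\le Ck^{-1/n}$. Hence, for $1\le L\le k^{1/n}$, the cubes of a grid of side $L\rho_k$ that meet $\partial D$ have total volume at most $CLk^{-1/n}|D|$.

First take $L=k^{1/2n}$, and count the points of an optimal packing by \eqref{eq cube}. We get
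\[
k\le\varkappa\rho_k^{-n}|D|\,(1+Ck^{-1/2n}).
\]
Next take $L=8\rho_k$, and average over the cubes of the grid contained in $D$. If $C_1$ is large, one of these open cubes $Q$ satisfies
\[
\#(X\cap Q)\le\varkappa L^n\big(1+Ck^{-1/2n}+C\rho_kk^{-1/n}\big)\le\varkappa L^n\Big(1+\frac1{4\rho_k}\Big).
\]
On the other hand, by \eqref{eq cube} the concentric cube of side $(L-2)\rho_k$ contains at least
\[
\varkappa\Big(\frac{(L-2)\rho_k}{\rho_k-1}\Big)^n\ge\varkappa L^n\Big(1+\frac3{4\rho_k}\Big)
\]
points with mutual distances at least $\rho_k-1$. This is strictly more than $\#(X\cap Q)$, so there are enough points to replace $(X\cap Q)\cup\{x_0\}$. The claim is proved.

Thus $s(X)>\rho$, and $X$ is a critical point of $\cV$. The remaining assertions follow from Proposition \ref{prop red} and \eqref{eq W}.
\end{proof}

Let $K(\eps,R)$ be the largest $k$ for which \eqref{eq main} has a solution with exactly $k$ local maximum points, these being the centers of disjoint balls of radius $\eps R$ in $\Omega$.

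\begin{corollary}\label{cor number}
Let $R\ge R_0$, possibly depending on $\eps$, and let $\eps R\to0$. Then
\[
\Delta_n\Big(1-C\frac{\log R}{R}\Big)-o(1)\le\frac{|B_{\eps R}|}{|\Omega|}\,K(\eps,R)\le\Delta_n+o(1).
\]
\end{corollary}

\begin{proof}
By \eqref{eq cube}, the largest number of disjoint balls of radius $t$ in $\Omega$ is $(\Delta_n+o(1))|\Omega|/|B_t|$ as $t\to0$. With $t=\eps R$ this gives the upper bound. For the lower bound take $t=\eps(R+2n\log R)$. Increasing $R_0$ if necessary, $r_k\ge t$ implies $\rho\ge2R+1$, and Theorem \ref{thm packing} applies.
\end{proof}

\begin{corollary}\label{cor homog}
Let $\eps\to0$, $k\to\infty$ and $R_0\le r_k/\eps\to R\le\infty$. For the solutions of Theorem \ref{thm packing}, every weak limit of either of the measures
\[
\frac1k\sum_i\delta_{P_i},\qquad\frac{\eps^{2-n}|\nabla u_\eps|^2\,dx}{k\int_{\R^n}|\nabla w|^2}
\]
is within $C(\log R)/R$ of $dx/|\Omega|$ in total variation. If $R=\infty$, that is, if $k\eps^n\to0$, both measures converge to $dx/|\Omega|$.
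\end{corollary}

\begin{proof}
As above, $k=(\varkappa+o(1))|\Omega|(\eps\rho_k)^{-n}$. By \eqref{eq cube}, a fixed cube $Q$ contains at most $(\varkappa+o(1))|Q|(\eps\rho)^{-n}$ of the $P_i$. So a limit of the first measure is a probability measure on $\overline\Omega$ whose density is at most
\[
\frac{\lim(\rho_k/\rho)^n}{|\Omega|}\le\frac{1+C(\log R)/R}{|\Omega|}.
\]
This proves the assertion for the first measure. On the Voronoi cell of $x_i$, \eqref{eq W} and \eqref{eq phi} give $|\nabla u_X-\nabla w_i|\le Ce^{-\gamma\max\{\rho/2,|z-x_i|\}}$. Hence the limits of the two measures differ by at most $Ce^{-cR}$.
\end{proof}

\section{The two dimensional case}\label{sec plane}

In the plane we can identify the limit when the density of spikes is fixed. Let $\Lambda$ be the triangular lattice of spacing $a$. Its density is $\theta=2/(\sqrt3a^2)$.

\begin{theorem}\label{thm crystal}
Let $n=2$. There is $a_0=a_0(\Omega,p)$ such that, for each $a\ge a_0$, the equation $\Delta U-U+U^p=0$ has a positive $\Lambda$-periodic solution $U$ with the following property. Let $\eps\to0$ and $k\eps^2\to\theta|\Omega|$, and let $u_\eps$ be as in Theorem \ref{thm packing}. For every $T,\tau>0$ and for all but $o(k)$ indices $i$, there is a rotation $O_i$ such that
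\[
\|u_\eps(P_i+\eps O_i\,\cdot)-U\|_{C^1(B_T)}\le\tau.
\]
Moreover,
\[
\eps^2|\nabla u_\eps|^2\rightharpoonup\theta\int_{\R^2/\Lambda}|\nabla U|^2\qquad\text{weakly-$*$ in }L^\infty(\Omega).
\]
\end{theorem}

We will show that $\cV$ is a sum over pairs of neighbors, up to an error that is quadratic in the deviation from the lattice. We start with two more properties of the reduction.

\begin{lemma}\label{lem local}
Let $X\subset D$ and $\tilde X\subset\tilde D$ coincide in a ball $B_L(x)\subset D\cap\tilde D$. Then, in this ball,
\[
|u_X-u_{\tilde X}|+|\nabla(u_X-u_{\tilde X})|\le Ce^{-\gamma(L-|z-x|)}.
\]
If the point $x$ can be added to both sets with separation at least $\rho_0$, then
\[
|\mu(x|X)-\mu(x|\tilde X)|\le Ce^{-L/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is large. For a large fixed $T$, the two functions are uniformly close in $B_{L-T}(x)$. Let $\chi$ be a cutoff with bounded derivatives that is supported in $B_{L-T}(x)$, equals $1$ on $B_{L-T-10}(x)$, and is constant on each $B_1(x_i)$. Then $\varphi=\chi(u_X-u_{\tilde X})$ satisfies $\int Z_i\varphi=0$. It solves a problem as in Lemma \ref{lem lin}, with $g$ bounded and supported where $\nabla\chi\neq0$. The weight $\omega=e^{-\gamma(L-|z-x|)}$ gives the first estimate.

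For the second, express $\mu$ by \eqref{eq energy}. Use the first estimate in $B_{L/2}(x)$, and the last assertion of Proposition \ref{prop one} outside this ball.
\end{proof}

\begin{lemma}\label{lem smooth}
Let $D=\R^2$, and measure displacements of $X$ in the maximum norm. Then $X\mapsto u_X$ is uniformly locally Lipschitz with values in $C^1(\R^2)$. The function $\cV$ is smooth, and its differential of order $M$ has norm at most $C_M\,\#X$.
\end{lemma}

\begin{proof}
Since $f$ need not be smooth at $0$, we work in the space $\mathcal B$ of continuous functions with norm $\|\varphi/W\|_\infty$, where $W$ corresponds to a fixed $X$. As $p\gamma>1$, we have $G(e^{-p\gamma|z|})\le Cw$, and hence
\[
G(e^{-p\gamma r})\le CW.
\]
Together with $G1_{B_1}\ge cw$ and \eqref{eq red}, this gives $cW\le u_X\le CW$. It follows that the map
\[
(u,c,X)\mapsto\Big(u-G\Big[u^p+\sum_ic_i\cdot Z_i\Big],\ \Big(\int Z_iu\Big)_i\Big)
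\]
is smooth near the given solution, from $\mathcal B\times\ell^\infty\times\ell^\infty$ to $\mathcal B\times\ell^\infty$. Its derivatives are bounded independently of $X$.

To invert its linearization in $(u,c)$, take data of norm one, with first component $h$, and write the unknown as $h+\varphi$. Then
\[
\varphi=G\Big[f'(u_X)(\varphi+h)+\sum_ic_i\cdot Z_i\Big].
\]
Lemma \ref{lem lin} gives a unique solution, with $|\varphi|\le Ce^{-\gamma r}$ and $|c_i|\le C$. The bracket is then $O(e^{-p\gamma r})$, so $|\varphi|\le CW$. The implicit function theorem now bounds all derivatives of $X\mapsto(u_X,c)$ uniformly. We conclude by Lemma \ref{lem G} and \eqref{eq energy}.
\end{proof}

We next share the energy among the points, using Shapley's rule \cite{Shapley}. For $x\in X$ and $t\in[0,1]$, let $X^t$ be the random subset of $X\setminus\{x\}$ that keeps each point independently with probability $t$. Set
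\[
\cE(x,X)=\int_0^1\mathbb E\,\mu(x|X^t)\,dt.
\]
Inserting the points of $X$ at independent uniform times, we see that
\[
\cV(X)=\sum_{x\in X}\cE(x,X).
\]
The function $\cE$ inherits the bounds for $\mu$ and $\cV$ in Lemmas \ref{lem local} and \ref{lem smooth}. For $D=\R^2$ it is invariant under rigid motions, and Proposition \ref{prop one} gives
\begin{equation}\label{eq site}
\cE(x,X)=\frac12\sum_{y\in X\setminus\{x\}}V(|x-y|)+O\big(e^{-(1+\xi)s(X)}\big).
\end{equation}

Until the proof of Theorem \ref{thm crystal}, we take $D=\R^2$ and $a$ large, and $X$ is any set of $k$ points with
\begin{equation}\label{eq sep}
s(X)\ge a-7\log a.
\end{equation}
Two points are \emph{neighbors}, and form a \emph{bond} $b$, if their distance $\ell_b$ is less than $2a/\sqrt3$. We define
\[
\fd(x)=\begin{cases}\min\big\{1,\sum_{b\ni x}(\ell_b-a)^2\big\}&\text{if $x$ has exactly six neighbors,}\\ 1&\text{otherwise,}\end{cases}
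\]
and
\[
\fD=\sum_{x\in X}\fd(x),\qquad\tau_m(x)^2=\sum_{y\in X,\ |y-x|\le2ma}\fd(y).
\]
We say that $x$ is \emph{$m$-regular} if $\tau_m(x)\le c_0m^{-2}$, where $c_0$ is a small absolute constant. By \eqref{eq sep},
\begin{equation}\label{eq count}
\sum_x\tau_m(x)^2\le Cm^2\fD,\qquad\#\{x\text{ not $m$-regular}\}\le Cm^6\fD.
\end{equation}
Let $Y_m(x)$ be the set of points of $X$ joined to $x$ by at most $m$ bonds. Let $H_m$ be the corresponding subset of $\Lambda$, centered at the origin.

\begin{lemma}\label{lem rigid}
Let $m\geq2$, and let $x$ be $m$-regular. There are a rotation $O$ and a bijection $\Phi:H_m\to Y_m(x)$ that preserves bonds, such that $\Phi(0)=x$ and
\[
|\Phi(z)-x-Oz|\le Cm^2\tau_m(x)\le\tfrac12.
\]
The set $Y_m(x)$ contains $X\cap B_{ma/2}(x)$.

Likewise, any $v:H_m\to\R^2$ differs from an infinitesimal rigid motion by at most $Cm^2\max_b|d\ell_b(v)|$, where $d\ell_b$ is the linearized length of the bond $b$.
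\end{lemma}

\begin{proof}
Write $\tau=\tau_m(x)$. Each point of $X\cap B_{2ma}(x)$ has six neighbors, at distances $a+O(\tau)$. By \eqref{eq sep}, two of them subtend an angle of at least $\pi/3-O(a^{-1}\log a)$. So consecutive ones subtend an angle $\pi/3+O(a^{-1}\log a)$, and are themselves neighbors. Thus each point of $Y_m(x)$ is surrounded by six triangles with sides $a+O(\tau)$.

Align one bond at $x$ with a bond of $\Lambda$. To reach $z\in H_m$, follow a chain of $O(m)$ adjacent triangles in $\Lambda$, and the corresponding chain in $X$. Each step adds an error $O(\tau/a)$ to the directions. So the chain in $X$ ends within $Cm^2\tau$ of $x+Oz$. By \eqref{eq sep}, its endpoint $\Phi(z)$ does not depend on the chain. Every point of $B_{ma/2}(x)$ is within $a/\sqrt3+1$ of the image of $\Phi$, so this ball contains no other point of $X$. The linearized statement follows from the same chains.
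\end{proof}

\begin{proposition}\label{prop bonds}
Put $\eta_a=e^{-(1+\xi/2)a}$. There are numbers $\beta$ and $g$, independent of $X$ and bounded by $C\eta_a$, such that
\[
\cV(X)=\sum_b\big[V(\ell_b)+\beta(\ell_b-a)\big]+kg+O(a\eta_a\fD).
\]
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1)} For $v:H_m\to\R^2$ with $|v|\le1$, let $y_z=z+v(z)$ and $Y_j=\{y_z:z\in H_j\}$. Define
\begin{align*}
g_{12}(v)&=\cE(y_0,Y_{12})-\frac12\sum_{z\in H_1\setminus\{0\}}V(|y_z-y_0|),\\
g_m(v)&=\cE(y_0,Y_m)-\cE(y_0,Y_{m-1})\qquad\text{for }m>12.
\end{align*}
Points that are not neighbors contribute $O(e^{-1.15a})$ to \eqref{eq site}. For $m>12$, Lemma \ref{lem local} gives $|g_m|\le Ce^{-ma/6}$. Hence, for all $m\ge12$,
\[
|g_m|\le Ce^{-(1+3\xi/4)a-m}.
\]
By Lemma \ref{lem smooth}, the differential of order $M$ of $g_m$ is bounded by $C_Mm^2$. We fix $M$ large in terms of $\xi$ and interpolate between these two bounds along segments. This gives
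\begin{equation}\label{eq gm}
|g_m|+\|dg_m\|+\|d^2g_m\|\le C\eta_ae^{-m/2}\qquad\text{for }|v|\le\tfrac12.
\end{equation}

\smallskip
\noindent\textbf{Step 2)} The linear form $dg_m(0)$ vanishes on infinitesimal rigid motions. By Lemma \ref{lem rigid} and the Hahn--Banach theorem,
\[
dg_m(0)=\sum_{b\subset H_m}\beta_{m,b}\,d\ell_b,\qquad\sum_b|\beta_{m,b}|\le Cm^2\eta_ae^{-m/2}.
\]
By averaging, we may assume that the coefficients are invariant under the rotation of $H_m$ through $\pi/3$.

If $x$ is $m$-regular, let $g_m[x]$ be the value of $g_m$ on $Y_m(x)$. Taylor's formula, \eqref{eq gm} and Lemma \ref{lem rigid} give
\begin{equation}\label{eq taylor}
g_m[x]=g_m(0)+\sum_{b\subset H_m}\beta_{m,b}(\ell_{\Phi(b)}-a)+O\big(\eta_ae^{-m/3}\tau_m(x)^2\big).
\end{equation}
The right side does not depend on the choice of $\Phi$.

\smallskip
\noindent\textbf{Step 3)} Suppose that $x$ is $12$-regular, and let $m_*$ be the largest $m$ for which it is $m$-regular. By Lemmas \ref{lem local} and \ref{lem rigid},
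\[
\cE(x,X)=\frac12\sum_{b\ni x}V(\ell_b)+\sum_{m=12}^{m_*}g_m[x]+O(\eta_ae^{-m_*}).
\]
If $x$ is not $12$-regular, the same formula holds with $m_*=11$, by \eqref{eq site} and \eqref{eq sep}. In both cases $x$ is not $(m_*+1)$-regular.

We insert \eqref{eq taylor} and sum over $x$. By \eqref{eq count}, the errors add up to $O(\eta_a\fD)$. The constant terms add up to $kg+O(\eta_a\fD)$, with $g=\sum_mg_m(0)$.

It remains to collect the linear terms of index $m$. Consider a bond of $X$ with a $4m$-regular endpoint. All points joined to that endpoint by at most $m$ bonds are $m$-regular. Using one lattice labeling for all of them, we see that the bond occupies each parallel position in $H_m$ exactly once. Its total coefficient is therefore
\[
\beta_m=\frac13\sum_{b\subset H_m}\beta_{m,b}.
\]
By \eqref{eq count} there are at most $Cm^6\fD$ other bonds. For each of them the total coefficient is $O(\eta_ae^{-m/3})$, and $|\ell_b-a|\le a$. The proposition follows with $\beta=\sum_m\beta_m$.
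\end{proof}

To estimate the sum over bonds we use discs of radius $a/\sqrt3$, as in the classical proof of Thue's theorem \cite{FT}. Let $\cL(d)$ be the area of the intersection of two such discs whose centers are at distance $d$. On $[0,2a/\sqrt3]$ this function is convex and decreases to zero, and
\begin{equation}\label{eq lens}
\cL'(d)=-\sqrt{\tfrac43a^2-d^2},\qquad\frac{\pi a^2}{3}-3\cL(a)=\frac{\sqrt3}{2}a^2=\frac1\theta.
\end{equation}
Set
\[
\cU(d)=V(d)+\beta(d-a)-P\cL(d),
\]
where $P$ is chosen so that $\cU'(a)=0$. By \eqref{eq V}, $P=(\sqrt3+o(1))V(a)/a$ as $a\to\infty$.

\begin{lemma}\label{lem pair}
For $a$ large and each $x\in X$, we have $\sum_{b\ni x}\cU(\ell_b)\ge6\,\cU(a)+cV(a)\fd(x)$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ refers to $a\to\infty$. On $[a-7\log a,a+2]$ we have $\cL''\le C$, and so $\cU''\ge cV(a)$. For $a+2\le d\le2a/\sqrt3$,
\[
\cU(d)-\cU(a)\ge-V(a)-a|\beta|+P\big(\cL(a)-\cL(a+2)\big)=(1+o(1))V(a).
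\]
Thus $\cU(\ell_b)\ge\cU(a)+cV(a)\min\{1,(\ell_b-a)^2\}$ for every bond. Moreover,
\[
\cU(a)=-(1+o(1))P\cL(a)\le-caV(a).
\]
This proves the lemma when $x$ has at most six neighbors.

Two neighbors that subtend an angle of at most $\pi/4$ have squared distance less than $0.79a^2$. So, by \eqref{eq sep}, $x$ has at most seven neighbors. If it has seven, two of them subtend an angle of at most $2\pi/7$. Both are at distance more than $1.1a$ from $x$, since otherwise their squared distance would be at most
\[
\Big(1.21+\frac43-\frac{4.4}{\sqrt3}\cos\frac{2\pi}7\Big)a^2<0.97a^2.
\]
By convexity, $\cL(1.1a)\le0.36\,\cL(a)$. Hence the sum is at least $(5.72+o(1))\,\cU(a)$, which is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm crystal}]
Fix $a$ large. From now on $o(\cdot)$ refers to $\eps\to0$. Let $X\subset D=\Omega/\eps$ be the minimizer of Theorem \ref{thm packing}. Since $\Delta_2=\pi/\sqrt{12}$, we have $\rho_k\to a$, so \eqref{eq sep} holds for small $\eps$.

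By Lemma \ref{lem local}, the values of $\cE(x,X)$ computed in $D$ and in $\R^2$ differ by $O(e^{-\dist(x,\partial D)/3})$. Thus the two values of $\cV$ differ by $O(1/\eps)=o(k)$. The same is true for every competitor, so we may use Proposition \ref{prop bonds}.

The discs of radius $a/\sqrt3$ centered at the points of $X$ cover an area of at most $|D|+o(k)=k/\theta+o(k)$. They cover at least $k\pi a^2/3-\sum_b\cL(\ell_b)$. By \eqref{eq lens},
\[
\sum_b\cL(\ell_b)\ge3k\cL(a)-o(k).
\]
We combine this with Lemma \ref{lem pair} and Proposition \ref{prop bonds}. Since $a\eta_a$ is much smaller than $V(a)$, we obtain
\[
\cV(X)\ge k\big(3V(a)+g\big)+cV(a)\fD-o(k).
\]

For comparison, take a triangular lattice of spacing $a_\eps<a$. Let $a_\eps\to a$ so slowly that at least $k$ of its points lie in $D$ at distance at least $a$ from $\partial D$. Discarding $o(k)$ of these points gives an admissible set of $k$ points. It has $3k+o(k)$ bonds, all of length $a_\eps$, and its own value of $\fD$ is $o(k)$. By Proposition \ref{prop bonds}, its energy is $k(3V(a)+g)+o(k)$. Since $X$ is a minimizer, we conclude that
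\[
\fD=o(k).
\]

We now define $U$. By Lemma \ref{lem local}, the functions $u_{H_m}$ on $\R^2$ converge in $C^1_{\rm loc}$, and their limit $U$ is $\Lambda$-periodic. By uniqueness each $u_{H_m}$ is even, so its multiplier at the origin in \eqref{eq red} vanishes. By periodicity, $U$ solves $\Delta U-U+U^p=0$ in the whole plane. It is positive by the maximum principle.

Fix $m$ large and $\tau'>0$ small. By \eqref{eq count}, all but $o(k)$ points $x\in X$ satisfy $\tau_m(x)\le\tau'$ and $B_{ma}(x)\subset D$. For these points, Lemmas \ref{lem local}, \ref{lem smooth} and \ref{lem rigid} give
\[
\|u_X(x+O\,\cdot)-U\|_{C^1(B_T)}\le Ce^{-\gamma(ma/2-T)}+Cm^2\tau'.
\]
Choosing first $m$ and then $\tau'$ proves the first assertion.

The Voronoi cells of these points are arbitrarily close to regular hexagons of area $1/\theta$. Since $k/\theta=(1+o(1))|D|$, they cover all but an arbitrarily small fraction of $D$. On each of them the mean of $|\nabla u_X|^2$ is close to the mean of $|\nabla U|^2$. As $\nabla u_X$ is uniformly bounded, and the cells have diameter $O(\eps a)$ in the original variables, the weak convergence follows.
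\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ}
W.~Ao, J.~Wei and J.~Zeng.
An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem.
{\em J. Funct. Anal.}, 265:1324--1356, 2013.

\bibitem{BF}
P.~W. Bates and G.~Fusco.
Equilibria with many nuclei for the Cahn--Hilliard equation.
{\em J. Differential Equations}, 160:283--356, 2000.

\bibitem{CPS}
G.~Cerami, D.~Passaseo and S.~Solimini.
Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients.
{\em Comm. Pure Appl. Math.}, 66:372--413, 2013.

\bibitem{CKMRV}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko and M.~Viazovska.
The sphere packing problem in dimension 24.
{\em Ann. of Math. (2)}, 185:1017--1033, 2017.

\bibitem{DY}
E.~N. Dancer and S.~Yan.
Multipeak solutions for a singularly perturbed Neumann problem.
{\em Pacific J. Math.}, 189:241--262, 1999.

\bibitem{FT}
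L.~Fejes T\'oth.
{\em Lagerungen in der Ebene, auf der Kugel und im Raum}.
Springer, 1953.

\bibitem{GNN}
B.~Gidas, W.-M. Ni and L.~Nirenberg.
Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$.
In {\em Mathematical Analysis and Applications, Part A}, pages 369--402. Academic Press, 1981.

\bibitem{GW}
C.~Gui and J.~Wei.
Multiple interior peak solutions for some singularly perturbed Neumann problems.
{\em J. Differential Equations}, 158:1--27, 1999.

\bibitem{Hales}
T.~C. Hales.
A proof of the Kepler conjecture.
{\em Ann. of Math. (2)}, 162:1065--1185, 2005.

\bibitem{Kwong}
M.~K. Kwong.
Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$.
{\em Arch. Rational Mech. Anal.}, 105:243--266, 1989.

\bibitem{LNT}
C.-S. Lin, W.-M. Ni and I.~Takagi.
Large amplitude stationary solutions to a chemotaxis system.
{\em J. Differential Equations}, 72:1--27, 1988.

\bibitem{LNW}
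F.-H. Lin, W.-M. Ni and J.~Wei.
On the number of interior peak solutions for a singularly perturbed Neumann problem.
{\em Comm. Pure Appl. Math.}, 60:252--281, 2007.

\bibitem{NT}
W.-M. Ni and I.~Takagi.
Locating the peaks of least-energy solutions to a semilinear Neumann problem.
{\em Duke Math. J.}, 70:247--281, 1993.

\bibitem{Shapley}
L.~S. Shapley.
A value for $n$-person games.
In {\em Contributions to the Theory of Games II}, pages 307--317. Princeton University Press, 1953.

\bibitem{Theil}
F.~Theil.
A proof of crystallization in two dimensions.
{\em Comm. Math. Phys.}, 262:209--236, 2006.

\bibitem{Viaz}
M.~Viazovska.
The sphere packing problem in dimension 8.
{\em Ann. of Math. (2)}, 185:991--1015, 2017.

\end{thebibliography}

\end{document}
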